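\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Pu}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
\large
{\bf WKB expansion for potential wells and central fields:\\
from the exactness of the torus quantization\\
back to the potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3in}

\noindent
{\bf Abstract.} We determine all smooth 1-dim potential wells whose WKB
corrections do not depend on the energy, as happens for the angular momentum
and for the radial Kepler problem. If the terms of order $\hbar^2$, $\hbar^4$
and $\hbar^6$ are constant, the well belongs to one of the two families found
by Barclay, who left their completeness open in 1993. The first two terms do
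not suffice. It follows that the Bohr--Sommerfeld rule is exact only for the
harmonic and Morse wells, and that the cancellation of radial and angular
corrections discovered by Robnik and Salasnich characterizes the Kepler
problem in spaces of constant curvature. In a central field, the $\hbar^2$
correction to the torus quantization vanishes only for the Kepler and
oscillator potentials, up to a constant and an inverse square term.

\section{Introduction}

The torus quantization expresses the energy levels of an integrable system
through its classical actions. It is the first term of an expansion in
$\hbar$, and as a rule the further terms are complicated functions of the
energy which form a divergent series. In a few systems they vanish, or they
are constants which only shift the quantum numbers. To understand the
accuracy of semiclassical methods one would like to know all such systems.

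The expansion for one degree of freedom goes back to Dunham (1932), and
Bender, Olaussen and Wang (1977) summed it for the potential
$-V_0/\cosh^2x$. Robnik and Salasnich (1997) computed the first corrections
for the angular momentum and for the radial Kepler problem and conjectured
the general terms. They explained the exactness of the torus quantization of
the 3-dim Kepler problem by the cancellation of the two series. The angular
series was then treated by Salasnich and Sattin (1997), and the radial formula
was proved by Romanovski and Robnik (2000a). Results to all orders are now
available for other solvable potentials (Barclay 1993, Romanovski and Robnik
2000b) and for the hypergeometric equation and its confluent forms (Iwaki,
Koike and Takei 2019). A correction of the type of Langer (1937) makes the
leading term exact for all conventional shape invariant potentials
(Gangopadhyaya, Bougie and Rasinariu 2023).

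These works start from a solvable potential and find its WKB series. In
particular Barclay (1993), following Barclay and Maxwell (1991), showed that
all corrections are independent of the energy if $V=u^2$ and
\begin{equation}\label{I}
\frac{du}{dx}=a+bu^2+cu
\end{equation}
or
\begin{equation}\label{II}
\frac{du}{dx}=a+bu^2+cu\sqrt{a+bu^2},
\end{equation}
with constants $a,b,c$. These families contain the harmonic, Morse, radial
Kepler, radial oscillator, P\"oschl--Teller, Rosen--Morse, Eckart and Scarf
potentials. Barclay expected that there are no further examples, but left the
question open. An ``only if'' statement appears in Trunov (2009), whose
quantization rule is built from the first correction. We know of no proof,
and we shall see that the first two corrections cannot give one. The known
completeness of the list of conventional shape invariant potentials (Bougie,
Gangopadhyaya and Mallow 2010) takes shape invariance as its hypothesis, so it
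does not answer the question.

The aim of this paper is to prove that (\ref{I}) and (\ref{II}) are the only
possibilities, assuming neither solvability nor analyticity nor symmetry. As
a consequence we obtain the converse of the result of Robnik and Salasnich.
We also find all central fields in which the torus quantization is exact.

Let us fix the notation. We take $2m=1$, so that
$\hat H=-\hbar^2d^2/dx^2+V(x)$. By a {\em well} we mean a real $C^\infty$
function $V$ on an open interval, independent of $\hbar$, such that
$V(x_0)=0$, $(x-x_0)\,dV/dx>0$ for $x\ne x_0$, and $V\to E_*\in(0,\infty]$ at
both ends. It may be just the bottom part of a larger potential. We put
\[
u=\mathrm{sign}(x-x_0)\sqrt V,\qquad V_j=\frac{d^jV}{dx^j},\qquad
\av{F}=\int_{V<E}\frac{F\,dx}{\sqrt{E-V}}\quad(0<E<E_*).
\]
The WKB quantization condition is
\begin{equation}\label{QC}
\sum_{k=0}^\infty\hbar^{2k}S_{2k}(E)=2\pi\hbar\Big(n+\frac12\Big),
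\qquad S_0=2\int_{V<E}\sqrt{E-V}\,dx .
\end{equation}
For smooth wells this is a theorem: read as an asymptotic series, (\ref{QC})
gives the Dirichlet eigenvalues $E_n$ to every order in $\hbar$, uniformly in
compact subintervals of $(0,E_*)$ (Helffer and Robert 1984, Colin de
Verdi\`ere 2005, 2008). The first three corrections are (see Appendix A)
\begin{align}
S_2&=-\frac1{12}\partial_E^2\av{V_1^2},\label{S2}\\
S_4&=\frac1{120}\partial_E^3\av{V_2^2}-\frac1{864}\partial_E^5\av{V_1^4},
\label{S4}\\
S_6&=-\frac{\partial_E^4\av{V_3^2}}{1680}
-\frac{\partial_E^5\av{V_2^3}}{1512}
+\frac{\partial_E^6\av{V_1^2V_2^2}}{1440}
-\frac{\partial_E^8\av{V_1^6}}{51840}.\label{S6}
\end{align}

In section 2 we turn the constancy of these three terms into differential
equations for the asymmetry of the well. In section 3 we solve the equations
and obtain the classification (Theorem 1). Section 4 treats the angular
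momentum and the central fields (Theorems 2 and 3), and section 5 contains
the discussion.

\section{WKB expansion for a general potential well}

We use $v=V(x)$ as the variable on each side of the minimum. In this section
and the next a prime means $d/dv$. Let $p_+(v)$ and $p_-(v)$ be the values of
$|V_1|/2$ on the right and on the left side, and write
\begin{equation}
p_\pm=h\pm g .
\end{equation}
Thus $h>0$ for $v>0$, and $g$ measures the asymmetry. Since
$d/dx=\pm2p_\pm\,d/dv$, each integral in (\ref{S2})--(\ref{S6}) is an Abel
transform
\[
\Ab R(E)=\int_0^E\frac{R(v)\,dv}{\sqrt{E-v}} .
\]
The map $\Ab$ is injective, because $\Ab^2R=\pi\int_0^ER\,dv$. It sends
$v^{j-1/2}$ to $\pi E^j(2j-1)!!/(2j)!!$ for $j=0,1,2,\dots$ The use of Abel
inversion to recover $h$ from $S_2$ is taken from Colin de Verdi\`ere (2008).

The second order term is $S_2=-\frac13\partial_E^2\Ab h$, and $\Ab h\to0$ as
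$E\to0$. Hence $S_2$ is constant if and only if
\begin{equation}\label{h}
h=\sqrt v\,(a+bv),\qquad\text{and then}\qquad S_2=-\frac{\pi b}{4}.
\end{equation}
We assume this from now on. If $a$ were zero we would have
$|V_1|\le4bV^{3/2}$, and Gronwall's inequality would give $V\equiv0$ near
$x_0$. So $a>0$, and $a+bv>0$ on $[0,E_*)$. From $(p_\pm^2)'=V_2/2$ we get
$V_2(x_0)=2a^2$. The minimum is therefore nondegenerate, and $u$ is a smooth
coordinate. Splitting $du/dx$ into its even and odd parts in $u$, we find
\begin{equation}\label{f}
\frac{du}{dx}=a+bu^2+u\,y(u^2),\qquad g=v\,y(v).
\end{equation}
Here $y$ is smooth on $[0,E_*)$, since a smooth even function of $u$ is a
smooth function of $u^2$. Apart from $du/dx>0$, the second order puts no
condition on $y$. The families (\ref{I}) and (\ref{II}) correspond to $y=c$
and $y=c\sqrt{a+bv}$.

For the next terms we move derivatives inside $\Ab$. After the two sides of
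the well are added, every integrand has the form $R=v^{-1/2}s(v)$ with $s$
smooth, and for such functions
\[
\partial_E\Ab R=\Ab\big[(R-s(0)v^{-1/2})'\big].
\]
Thus (\ref{S4}) and (\ref{S6}) become
\begin{align}
S_4&=\frac1{180}\,\partial_E^3\Ab\big(R_4[p_+]+R_4[p_-]\big),\label{A4}\\
S_6&=-\frac1{11340}\,\partial_E^4\Ab\big(R_6[p_+]+R_6[p_-]
-s_0v^{-3/2}\big),\label{A6}
\end{align}
where the constant $s_0$ removes the nonintegrable term and
\begin{align}
R_4[p]&=12pp'^2-\tfrac53(p^3)''=2pp'^2-5p^2p'',\nonumber\\
R_6[p]&=216p(p'^2+pp'')^2+240(p^2p'^3)'-252(p^3p'^2)''+7(p^5)''''\nonumber\\
&=24pp'^4-108p^2p'^2p''+132p^3p''^2+56p^3p'p'''+35p^4p''''.\label{R6}
\end{align}
Only even powers of $g$ survive in the sums. At the fourth order,
\begin{align}
\tfrac12\big(R_4[p_+]+R_4[p_-]\big)-R_4[h]
&=h(2g'^2-10gg'')+4h'gg'-5h''g^2\nonumber\\
&=\tfrac14\sqrt v\,N[y],\label{G4}
\end{align}
where, with $D=v\,d/dv$,
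\begin{equation}\label{N}
N[y]=(a+bv)\big(8(Dy)^2-40yD^2y\big)-16a\,yDy+(21a+17bv)y^2 .
\end{equation}
Now $\sqrt vR_4[h]$ is a polynomial of degree at most 3, and $N[y]$ is smooth
at $v=0$. So $S_4$ is constant if and only if
\begin{equation}\label{E4}
N[y]=C(v)=C_0+C_1v+C_2v^2,\qquad\text{and then}\qquad
S_4=\frac{\pi(3b^3+C_2)}{192}.
\end{equation}
In the same way $S_6$ is constant if and only if
\begin{equation}\label{E6}
M_4[g]+M_2[g]=v^{-3/2}G(v),\qquad G\text{ a polynomial},\quad\deg G\le5 .
\end{equation}
Here $M_j[g]$ is the part of $R_6[h+g]$ of degree $j$ in $g$ and its
derivatives. We need only one explicit fact about this equation. For
$h=a\sqrt v$ we have (see Appendix B)
\begin{gather}
M_4[v^m]=aB(m)\,v^{4m-7/2},\label{M4}\\
B(m)=(32m^2-48m-5)\Big(16m^2-37m+\frac{561}{32}\Big)
-\frac{27}{32}(48m-65).\label{B}
\end{gather}

\section{WKB expansions with energy independent terms}

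Suppose that $S_2$, $S_4$ and $S_6$ are constant. The polynomials $C$ and $G$
are unknown, so a direct comparison of Taylor coefficients in (\ref{E4}) and
(\ref{E6}) is impractical. We show instead that the Taylor series of $y$ is
an algebraic function, determine it from its singularities, and then return
to $y$ itself.

In the first two steps $y$ and $g$ denote the formal Taylor series at $v=0$,
which we assume to be nonzero. They satisfy (\ref{E4}) and (\ref{E6}) in the
algebraically closed field $\Pu$ of formal Puiseux series in $v$ over $\C$.
Let $\K\subset\Pu$ be the algebraic closure of $\C(v)$. It contains $h$ and
is closed under differentiation.

\medskip\noindent
{\em Step 1: the series $y$ is algebraic.} Put $z=g^{-2}$ and $\omega=g'/g$.
Dividing (\ref{G4}) by $-hg^2$ we obtain
\begin{equation}\label{sys}
z'=-2\omega z,\qquad
\mathcal R(\omega):=10\omega'+8\omega^2-4\frac{h'}h\omega+5\frac{h''}h
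=-\frac{C\,z}{4(a+bv)} .
\end{equation}
Hence the ring $\K[z,\omega]$ is closed under differentiation. Each quotient
$M_j[g]/g^j$ is a polynomial over $\K$ in $\omega$ and its derivatives. We
write $\mathcal T(\omega)=M_4[g]/g^4$. Dividing (\ref{E6}) by $g^4$ shows that
\begin{equation}\label{ideal}
\mathcal T(\omega)\in z\,\K[z,\omega].
\end{equation}

The equations $\mathcal R(\omega_0)=0$ and $\mathcal T(\omega_0)=0$ have no
common solution $\omega_0\in\Pu$. Indeed, $h'/h=1/(2v)+\cdots$ and
$h''/h=-1/(4v^2)+\cdots$. If $\omega_0$ had order less than $-1$, nothing in
$\mathcal R$ could cancel the leading term of $8\omega_0^2$. If it had order
greater than $-1$, or were zero, nothing could cancel that of $5h''/h$.
Therefore
\begin{equation}\label{m}
\omega_0=\frac mv+\cdots,\qquad 32m^2-48m-5=0,\qquad
m=\frac{6\pm\sqrt{46}}8 .
\end{equation}
By (\ref{M4}), $\mathcal T(\omega_0)=aB(m)v^{-7/2}+\cdots$, and $B(m)\ne0$ by
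(\ref{B}) because $m$ is irrational.

Suppose now that $y\notin\K$, so that $z$ is transcendental over $\K$. We
construct a homomorphism of $\K$-algebras $\Phi:\K[z,\omega]\to\Pu$ which
commutes with differentiation and has $\Phi(z)=0$. By (\ref{sys}) and
(\ref{ideal}), $\Phi(\omega)$ is then a common solution of the two equations,
which is a contradiction. There are two cases.

Let $z$ and $\omega$ be algebraically independent over $\K$. The equation
$\mathcal R(\omega_0)=0$ has a solution $\omega_0=\sum_{j\ge0}t_jv^{j-1}$ with
$t_0=m$, because in the recursion $t_j$ is multiplied by $10j+16m-12\ne0$.
Define $\Phi(z)=0$ and $\Phi(\omega)=\omega_0$. By (\ref{sys}), $\Phi$
commutes with differentiation on the generators, and hence everywhere.

Otherwise $\omega$ is algebraic over $\K(z)$. By the Newton--Puiseux theorem
we can embed $\K(z,\omega)$ over $\K(z)$ in a field $\K((z^{1/q}))$ of formal
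Laurent series. On this field
\[
\delta\Big(\sum_\rho t_\rho z^\rho\Big)
=\sum_\rho t_\rho'z^\rho-2\omega\sum_\rho\rho\,t_\rho z^\rho
\]
is a derivation. It agrees with $d/dv$ on $\K(z)$, and so also on the
algebraic extension $\K(z,\omega)$. If the series of $\omega$ began with
$tz^\rho$, where $\rho<0$ and $t\ne0$, the coefficient of $z^{2\rho}$ in the
second equation of (\ref{sys}) would give $(8-20\rho)t^2=0$, which is
impossible. Thus $\omega\in\K[[z^{1/q}]]$, and $\delta$ preserves this ring
and its maximal ideal. Taking the constant term defines the required $\Phi$.
We conclude that $y\in\K$.

\medskip\noindent
{\em Step 2: the algebraic solutions.} Equation (\ref{E4}) has coefficients
in $\C(v)$, so all conjugates of $y$ over $\C(v)$ satisfy it, and they all
lie in $\Pu$. If a Puiseux series begins with $tv^\rho$, its image under $N$
begins with
\[
at^2\chi(\rho)v^{2\rho},\qquad \chi(\rho)=21-16\rho-32\rho^2 .
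\]
The polynomial $\chi$ has discriminant $64\cdot46$ and so has no rational
root. Hence $C\ne0$, and $C$ determines $\rho$ and $t^2$. As $y$ is a power
series and $\deg C\le2$, we have $\rho=0$ or $\rho=1$. If two series begin
with $tv^\rho$ and first differ by $t_1v^{\rho+j}$, with rational $j>0$, their
images first differ by
\[
a\,t\,t_1\big[2\chi(\rho)-(64\rho+16)j-40j^2\big]v^{2\rho+j}.
\]
The bracket does not vanish. For $\rho=0$ it is $42-16j-40j^2$, with
discriminant $64\cdot109$, and for $\rho=1$ it is $-54-80j-40j^2<0$. So the
only solutions of (\ref{E4}) in $\Pu$ are $\pm y$, and therefore $y^2$ is a
rational function.

Let $v_0\ne0$ be a complex zero or pole of $y^2$. There
$y\sim t(v-v_0)^\rho$, with $2\rho$ a nonzero integer, and (\ref{N}) gives
\[
N[y]\sim
\begin{cases}
8t^2v_0^2(a+bv_0)\,\rho(5-4\rho)\,(v-v_0)^{2\rho-2},& a+bv_0\ne0,\\[2pt]
8t^2v_0^2\,b\,\rho(7-4\rho)\,(v-v_0)^{2\rho-1},& a+bv_0=0 .
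\end{cases}
\]
Both coefficients are nonzero, while $N[y]$ is a polynomial. Thus $y^2$ is a
polynomial, and it can have a simple zero only where $a+bv=0$.

Finally let $y\sim tv^\rho$ at infinity. If $b\ne0$, then
$N[y]\sim bt^2(17-32\rho^2)v^{2\rho+1}$, so $\deg y^2\le1$. This leaves
\begin{equation}\label{ystar}
y=c\qquad\text{or}\qquad y=c\sqrt{a+bv}.
\end{equation}
If $b=0$, then $N[y]\sim at^2\chi(\rho)v^{2\rho}$, so $\deg y^2\le2$. Having
no simple zero, $y^2$ is a square, and $y=c+c_1v$. The left side of
(\ref{E6}) then contains the term $ac_1^4B(2)v^{9/2}$, with $B(2)=2835/16$,
whereas the right side stops at $v^{7/2}$. Hence $c_1=0$, and (\ref{ystar})
holds again.

\medskip\noindent
{\em Step 3: from the series to the function.} Let $y$ again be the smooth
function. Suppose first that its Taylor series is that of a function $y_*$ in
(\ref{ystar}) with $c\ne0$. Then $N[y_*]$ is a polynomial, equal to $C$, so
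$y$ and $y_*$ solve the same equation (\ref{E4}). Where $y\ne0$ this equation
expresses $D^2y$ as a smooth function of $(v,y,Dy)$, also at $v=0$. The vector
$\Delta=(y-y_*,Dy-Dy_*)$ therefore obeys $|D\Delta|\le\Lambda|\Delta|$ for
small $v$, with a constant $\Lambda$, and so
\[
|\Delta(v)|\le|\Delta(\eta)|\,(v/\eta)^\Lambda,\qquad0<\eta<v .
\]
Since $\Delta$ vanishes to infinite order at $0$, letting $\eta\to0$ gives
$y=y_*$ near $0$. Neither $y_*$ nor $a+bv$ vanishes on $(0,E_*)$, and the
usual uniqueness theorem extends the equality to the whole interval.

Suppose next that the Taylor series of $y$ is zero. Then $C=0$. If $y$ is not
identically zero, let $v_0\ge0$ be the left end of a maximal interval on which
$y\ne0$. On this interval $w=|y|^{4/5}$ turns $N[y]=0$ into the linear
equation
\[
50(a+bv)D^2w+20aDw-(21a+17bv)w=0 .
\]
If $v_0>0$, it is a regular point, so $w$ has a simple zero there. Then $|y|$
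behaves as $(v-v_0)^{5/4}$ and is not smooth. If $v_0=0$, it is a regular
singular point with the exponents $(-2\pm\sqrt{46})/10$. Then $w$ behaves as a
power of $v$ and cannot vanish to infinite order. Hence $y\equiv0$, which is
(\ref{I}) with $c=0$.

\medskip
We have shown that $u$ satisfies (\ref{I}) or (\ref{II}). Conversely, in both
families every $S_{2k}$ with $k\ge1$ is constant (Barclay 1993). Substitution
in (\ref{N}) gives $C_2=0$ for (\ref{I}) and $C_2=9b^2c^2$ for (\ref{II}), so
that
\begin{equation}\label{values}
S_4=\frac{\pi b^3}{64}\quad\text{for (\ref{I})},\qquad
S_4=\frac{\pi(b^3+3b^2c^2)}{64}\quad\text{for (\ref{II})}.
\end{equation}
The sixth order is really needed. The well defined by $du/dx=1+u^3$,
$|u|<1$, has $a=1$, $b=0$, $y=v$ and $N[y]=-27v^2$. It lies in neither family,
and (\ref{h}), (\ref{A6}), (\ref{E4}) and (\ref{M4}) give
\begin{equation}\label{example}
S_2=0,\qquad S_4=-\frac{9\pi}{64},\qquad S_6=-\frac{945\pi}{1024}E .
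\end{equation}

The result can also be read from the spectrum. Suppose that, for some
function $\mu(\hbar)$,
\begin{equation}\label{mu}
S_0(E_n)=2\pi\hbar\,\big(n+\mu(\hbar)\big)+o(\hbar^6)\qquad(\hbar\to0),
\end{equation}
uniformly for the eigenvalues in each compact subinterval of $(0,E_*)$. Given
$E$ and $\tilde E$ in $(0,E_*)$, choose eigenvalues $E_n\to E$ and
$E_{\tilde n}\to\tilde E$. Comparison with (\ref{QC}) yields
\[
\sum_{k=1}^3\hbar^{2k}\big[S_{2k}(E_n)-S_{2k}(E_{\tilde n})\big]=o(\hbar^6).
\]
Division by $\hbar^2$ shows that $S_2$ is constant. Its term then drops out
exactly, and the same argument applies to $S_4$ and then to $S_6$. Conversely,
constant corrections can be absorbed in $\mu$. If $\mu=1/2$, then $S_2=0$ and
$b=0$, so $du/dx$ is linear in $u$. This gives the harmonic and Morse wells,
whose corrections all vanish (see (\ref{all}) below). We have thus proved our
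main result.

\begin{theorem}
For a well $V=u^2$ the following are equivalent:
\begin{enumerate}
\item[(i)] $S_2$, $S_4$ and $S_6$ do not depend on the energy;
\item[(ii)] no $S_{2k}$ with $k\ge1$ depends on the energy;
\item[(iii)] the eigenvalues obey (\ref{mu}) for some $\mu(\hbar)$;
\item[(iv)] $u$ satisfies (\ref{I}) or (\ref{II}) with real constants and
$a>0$.
\end{enumerate}
One can take $\mu=1/2$ if and only if $V=a^2(x-x_0)^2$ or
$V=(a/c)^2(e^{c(x-x_0)}-1)^2$. By (\ref{example}), the equivalence fails if
$S_6$ is omitted in (i), or if $o(\hbar^6)$ is replaced by $O(\hbar^6)$ in
(iii).
\end{theorem}

\section{WKB expansion for the angular momentum and the central field problem}

We first recall how the known series fit into the family (\ref{I}), using
Barclay's count of degrees. The term $S_{2k}$ is a universal combination of
expressions $\partial_E^{k+\nu-1}\av{V_{j_1}\cdots V_{j_\nu}}$ with
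$j_i\ge1$ and $\sum j_i=2k$. Under (\ref{I}), $V_j$ is $du/dx$ times a
polynomial in $u$ of degree at most $j$. Hence
$V_{j_1}\cdots V_{j_\nu}\,dx$ is $du$ times a polynomial of degree at most
$2(k+\nu-1)$. Only the coefficient of this highest power survives the
differentiation, and it is a universal multiple of $b^{2k-1}$.

The radial Kepler potential $L^2/r^2-\alpha/r$, measured from its minimum,
has $u=\alpha/(2L)-L/r$ and satisfies (\ref{I}) with $b=1/L$. The formula
proved for it by Romanovski and Robnik (2000a) therefore fixes the constants
for the whole family:
\begin{equation}\label{all}
S_{2k}=-2\pi\binom{1/2}{k}4^{-k}\,b^{2k-1}\qquad(k\ge1).
\end{equation}
In the variable $x=\ln\tan(\theta/2)$ the equation of the angular momentum is
\[
-\hbar^2\frac{d^2T}{dx^2}+L^2\tanh^2x\;T=(L^2-L_z^2)\,T .
\]
Here $u=L\tanh x$ satisfies (\ref{I}) with $b=-1/L$. Since (\ref{all}) is odd
in $b$, the angular and radial corrections cancel. This is the mechanism of
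Robnik and Salasnich.

We can now reverse it. Fix one value $L>0$, and suppose that the first three
corrections of a well are opposite to the angular ones at all energies. They
are then constant, so Theorem 1 applies. Equation (\ref{h}) gives $b=1/L$, and
(\ref{values}) excludes (\ref{II}) unless $c=0$. Thus (\ref{I}) holds, and
$\zeta=-u/L-c/2$ satisfies
\[
\frac{d\zeta}{dx}=-(\zeta^2+\kappa)<0,\qquad\kappa=\frac aL-\frac{c^2}4 .
\]
Let $\mathrm{sn}_\kappa r=\sin(\sqrt\kappa\,r)/\sqrt\kappa$, with
$\mathrm{sn}_0r=r$, and let $\mathrm{ct}_\kappa$ be its logarithmic
derivative. The strictly decreasing solutions are the translates of
$\mathrm{ct}_\kappa$. Since $V=L^2(\zeta+c/2)^2$, after a translation and
possibly a reflection we get
\begin{equation}\label{curved}
V=\frac{L^2}{\mathrm{sn}_\kappa^2r}-\alpha\,\mathrm{ct}_\kappa r
+\text{const}.
\end{equation}
Conversely, every well of this form satisfies (\ref{I}) with $b=1/L$. This
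proves the following statement.

\begin{theorem}
Let $L>0$. The corrections of order $\hbar^2$, $\hbar^4$ and $\hbar^6$ of a
well cancel those of the angular momentum $L$ at all energies if and only if
the well has the form (\ref{curved}), which is the radial Kepler potential in
a 3-dim space of constant curvature $\kappa$. The cancellation then holds to
all orders.
\end{theorem}

The torus quantization can be exact without this literal cancellation,
because the angular corrections enter the energy with a weight given by the
ratio of the classical frequencies. We therefore consider a general
Hamiltonian $-\hbar^2\nabla^2+U(r)$ in flat 3-dim space, with $U$ smooth for
$r>0$. The substitution $r=e^x$, $\psi=r^{-1/2}\varphi(x)Y_{lm}$ (Langer 1937)
gives exactly
\begin{equation}\label{Langer}
-\hbar^2\frac{d^2\varphi}{dx^2}+W_E(x)\,\varphi=-L^2\varphi,\qquad
W_E=e^{2x}\big(U(e^x)-E\big),
\end{equation}
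where now $L=(l+\frac12)\hbar$. Let $T_{2k}(E,L)$ be the term $S_{2k}$ of the
potential $W_E$ at the level $-L^2$. Then $T_0=2\int\sqrt{E-U-L^2/r^2}\,dr$ is
the radial action integral. So the leading order of (\ref{QC}) is the torus
quantization of the full problem, and the $T_{2k}$ with $k\ge1$ are its total
corrections. In particular, the first correction to a torus level is
$-\hbar^2T_2/\partial_ET_0$.

Suppose that $T_2=0$ on all tori near a stable circular orbit, by which we
mean a nondegenerate minimum of $U+L^2/r^2$. As in the classical proof of
Bertrand's theorem, we expand about the circular orbits. They correspond to
nondegenerate minima $x(E)$ of $W_E$. Differentiating $\partial_xW_E=0$ gives
$dx/dE=2e^{2x}/\partial_x^2W_E>0$, so these minima fill an interval.

For each $E$ we subtract the minimum value from $W_E$ and multiply by a
positive constant, to obtain a well $V$ with $a=1$. By (\ref{h}) it has $b=0$,
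and (\ref{f}) reads $du/dx=1+\beta u+\gamma u^3+O(u^5)$. At the minimum (see
Appendix B)
\begin{equation}\label{jets}
\begin{gathered}
V_2=2,\qquad V_3=6\beta,\qquad V_4=14\beta^2,\\
V_5=30\beta^3+60\gamma,\qquad V_6=62\beta^4+684\beta\gamma .
\end{gathered}
\end{equation}
The function $F=\partial_x^2W_E-2\partial_xW_E$ does not depend on $E$, and it
is positive at the minima. By (\ref{jets}), the ratios $q_j=F^{-1}d^jF/dx^j$
at $x=x(E)$ are
\begin{gather*}
q_1=3\beta-2,\qquad q_2=7\beta^2-6\beta,\qquad
q_3=15\beta^3-14\beta^2+30\gamma,\\
q_4=31\beta^4-30\beta^3+(342\beta-60)\gamma .
\end{gather*}
Thus $\beta$ and $\gamma$ are smooth functions of $x$ on an interval, and they
are constrained by the identities $q_{j+1}=dq_j/dx+q_1q_j$. Put
$P=(\beta-1)(\beta-2)$. The cases $j=1$ and $j=2$ give
\begin{equation}\label{beta}
\frac{d\beta}{dx}=-\frac23P,\qquad\gamma=\frac{(6-5\beta)P}{45},
\end{equation}
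and the case $j=3$ becomes
\[
0=14\beta^2P+(45\beta^2-28\beta)\frac{d\beta}{dx}+30\frac{d\gamma}{dx}
-252\beta\gamma=\frac{56}{45}P\,(15\beta^2-27\beta+10).
\]
So $\beta$ takes at most four values, and by continuity it is constant. Then
(\ref{beta}) forces $\beta=1$ or $\beta=2$, which means that $F$ is a positive
multiple of $e^x$ or of $e^{4x}$. Solving for $U$ we find
\begin{equation}\label{U}
U=U_0+\frac{U_1}{r^2}-\frac\alpha r\qquad\text{or}\qquad
U=U_0+\frac{U_1}{r^2}+\alpha r^2,\qquad\alpha>0 .
\end{equation}
For these potentials $W_E$ is a Morse well, as is well known, and all its
corrections vanish by (\ref{all}). In conclusion:

\begin{theorem}
The correction $T_2$ to the torus quantization of a smooth central potential
vanishes on all tori near a stable circular orbit if and only if $U$ has one
of the forms (\ref{U}) near that orbit. All higher corrections then vanish
there too. If $U$ is analytic, (\ref{U}) holds for all $r>0$.
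\end{theorem}

\section{Discussion and conclusions}

The angular momentum and the radial Kepler problem have WKB corrections that
do not depend on the energy. We have shown that, among all smooth wells, this
property holds only in Barclay's two families. It is decided by the first
three corrections, and not by the first two. The compensation found by Robnik
and Salasnich, required for a single value of the angular momentum, already
determines the radial Kepler potential up to its strength and the curvature
of space.

In a central field one correction is enough, because it must vanish on a two
parameter family of tori. Theorem 3 resembles Bertrand's theorem, but it
allows an inverse square term, for which the orbits are in general not
closed. The exactness of the torus quantization therefore does not require
classical degeneracy. The quantum version of Bertrand's theorem of Gurappa,
Panigrahi and Soloman Raju (1999) rests on a different hypothesis, namely
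exact solvability of the radial equation.

Our results concern single wells that do not depend on $\hbar$. They do not
cover the supersymmetric WKB expansion, where the potential contains a term of
order $\hbar$. That case, and the case of integrable systems which are not
separable, are the natural next questions.

\section*{Appendix A}

Here we derive (\ref{S2})--(\ref{S6}). Expressions of this kind are classical
(Kihara, Midzuno and Shizume 1955, Bender, Olaussen and Wang 1977), but our
proof depends on the exact coefficients. These are universal, so we may take
$V$ analytic and integrate around the two turning points. We use the phase
integral form of the expansion (Fr\"oman 1966).

With $Q=E-V$, $d\xi=\sqrt Q\,dx$ and $\psi=Q^{-1/4}\phi$, the Schr\"odinger
equation becomes $\hbar^2\phi_{\xi\xi}+(1+\hbar^2\epsilon)\phi=0$, where
\[
\epsilon=\frac1{16}\Big(\frac{4V_2}{Q^2}+\frac{5V_1^2}{Q^3}\Big),\qquad
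\frac{d\epsilon}{dx}=\frac1{16}\Big(\frac{4V_3}{Q^2}+\frac{18V_1V_2}{Q^3}
+\frac{15V_1^3}{Q^4}\Big).
\]
Putting $\phi=Y^{-1/2}\exp(\frac i\hbar\int Yd\xi)$ gives
$Y^2=1+\hbar^2[\epsilon+\frac34(Y_\xi/Y)^2-\frac12Y_{\xi\xi}/Y]$. We solve
this in powers of $\hbar^2$ and drop total derivatives in $\oint Yd\xi$:
\[
S_2=\frac12\oint\epsilon\,d\xi,\qquad
S_4=-\frac18\oint\epsilon^2d\xi,\qquad
S_6=\frac1{32}\oint(2\epsilon^3-\epsilon_\xi^2)\,d\xi .
\]
For a product $X$ of $\nu$ factors $V_j$ with $2k$ derivatives in all, let
\begin{equation}\label{br}
[X]=\oint\frac{X\,dx}{Q^{J+1/2}}
=\frac{2(-2)^J}{(2J-1)!!}\,\partial_E^J\av X,\qquad J=k+\nu-1 .
\end{equation}
Integration by parts gives
\begin{gather*}
[V_1^{2j}V_2]=-\tfrac32[V_1^{2j+2}],\qquad
[V_1V_2V_3]=-\tfrac12[V_2^3]-\tfrac{11}4[V_1^2V_2^2],\\
[V_1^3V_3]=-3[V_1^2V_2^2]-\tfrac{13}2[V_1^4V_2].
\end{gather*}
It follows that $S_2=-\frac1{32}[V_1^2]$ and
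$S_4=-\frac1{128}[V_2^2]+\frac{35}{2048}[V_1^4]$, and that
\begin{align*}
2048\oint2\epsilon^3d\xi&=64[V_2^3]+240[V_1^2V_2^2]-325[V_1^6],\\
256\oint\epsilon_\xi^2\,d\xi&=16[V_3^2]-72[V_2^3]-432[V_1^2V_2^2]+585[V_1^6].
\end{align*}
Therefore
\[
65536\,S_6=-128[V_3^2]+640[V_2^3]+3696[V_1^2V_2^2]-5005[V_1^6],
\]
and (\ref{br}) yields (\ref{S2})--(\ref{S6}). As a check,
$R_6[bv^{3/2}]=\frac{27}{16}b^5v^{7/2}$, so (\ref{A6}) gives
$S_6=-\pi b^5/512$ for the family (\ref{I}), in agreement with (\ref{all}).

\section*{Appendix B}

Here we obtain (\ref{B}) and (\ref{jets}). The expression $M_4[g]$ is the
linearization of (\ref{R6}) at $p=g$ in the direction $h$. The successive
derivatives of $v^m$ bring the factors $m_j=m(m-1)\cdots(m-j+1)$, and those of
$\sqrt v$ bring $\frac12,-\frac14,\frac38,-\frac{15}{16}$. The five terms of
(\ref{R6}) thus give
\begin{align*}
B(m)&=24(m^4+2m^3)-108\big(2m^2m_2+mm_2-\tfrac14m^2\big)
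+132\big(3m_2^2-\tfrac12m_2\big)\\
&\quad+56\big(3mm_3+\tfrac12m_3+\tfrac38m\big)
+35\big(4m_4-\tfrac{15}{16}\big)\\
&=512m^4-1952m^3+2257m^2-697m-\tfrac{525}{16}.
\end{align*}
Division by $32m^2-48m-5$ gives (\ref{B}).

For (\ref{jets}) we apply $d/dx=(1+\beta u+\gamma u^3+O(u^5))\,d/du$
repeatedly to $V=u^2$:
\begin{align*}
V_1&=2u+2\beta u^2+2\gamma u^4+O(u^6),\\
V_2&=2+6\beta u+4\beta^2u^2+10\gamma u^3+12\beta\gamma u^4+O(u^5),\\
V_3&=6\beta+14\beta^2u+(8\beta^3+30\gamma)u^2+84\beta\gamma u^3+O(u^4),\\
V_4&=14\beta^2+(30\beta^3+60\gamma)u+(16\beta^4+312\beta\gamma)u^2+O(u^3),\\
V_5&=30\beta^3+60\gamma+(62\beta^4+684\beta\gamma)u+O(u^2).
\end{align*}
The constant terms are $V_2,\dots,V_5$ at the minimum, and the coefficient of
$u$ in the last line is $V_6$.

\section*{References}
\parindent=0pt
\parskip=6pt

Barclay D T 1993 ``Convergent WKB Series'', arXiv:hep-th/9311169

Barclay D T and Maxwell C J 1991 {\it Phys. Lett.} A {\bf 157} 357

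Bender C M, Olaussen K and Wang P S 1977 {\it Phys. Rev.} D {\bf 16} 1740

Bougie J, Gangopadhyaya A and Mallow J V 2010 {\it Phys. Rev. Lett.}
{\bf 105} 210402, arXiv:1008.2035

Colin de Verdi\`ere Y 2005 {\it Ann. Henri Poincar\'e} {\bf 6} 925

Colin de Verdi\`ere Y 2008 ``A semi-classical inverse problem II:
reconstruction of the potential'', arXiv:0802.1643

Dunham J L 1932 {\it Phys. Rev.} {\bf 41} 713

Fr\"oman N 1966 {\it Ark. Fys.} {\bf 32} 541

Gangopadhyaya A, Bougie J and Rasinariu C 2023 {\it Phys. Lett.} A {\bf 476}
128878

Gurappa N, Panigrahi P K and Soloman Raju T 1999 ``Quantum equivalent of the
Bertrand's theorem'', arXiv:quant-ph/9905011

Helffer B and Robert D 1984 {\it Ann. Inst. H. Poincar\'e Phys. Th\'eor.}
{\bf 41} 291

Iwaki K, Koike T and Takei Y 2019 {\it J. Integrable Syst.} {\bf 4} xyz004

Kihara T, Midzuno Y and Shizume T 1955 {\it J. Phys. Soc. Japan} {\bf 10} 249

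Langer R E 1937 {\it Phys. Rev.} {\bf 51} 669

Robnik M and Salasnich L 1997 {\it J. Phys.} A {\bf 30} 1719,
arXiv:chao-dyn/9603014

Romanovski V G and Robnik M 2000a ``On WKB Series for the Radial Kepler
Problem'', arXiv:nlin/0003067

Romanovski V G and Robnik M 2000b {\it J. Phys.} A {\bf 33} 8549

Salasnich L and Sattin F 1997 {\it J. Phys.} A {\bf 30} 7597

Trunov N N 2009 ``Semiclassical Approximation with two small parameters'',
arXiv:0912.4943

\end{document}
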